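\documentclass{siamart190516}
\usepackage{amsfonts,amssymb,mathtools}
\newsiamremark{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Small-data blow-up and the sharp diffusivity threshold for third-order nonlinear acoustic waves in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Jordan--Moore--Gibson--Thompson equation of Westervelt type with homogeneous Dirichlet conditions in a three-dimensional box, for small or vanishing sound diffusivity $\delta$. In the cube and in almost every box, the inviscid equation has arbitrarily small smooth solutions that blow up in finite time. The shortest lifespan among data of size $\eps$ is of exact order $\eps^{-1}\log(1/\eps)$. For $\delta>0$, the largest ball of data that yields only global solutions has a radius of exact order $\delta\log(1/\delta)$. The blow-up is driven by the lowest standing wave, which amplifies a thin pulse along a billiard ray until the pulse focuses.
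\end{abstract}

\section{Introduction}
This paper is concerned with the long-time fate of weak sound waves in a closed cavity filled with a thermally relaxing fluid. The acoustic pressure is modeled by the Jordan--Moore--Gibson--Thompson (JMGT) equation of Westervelt type,
\begin{equation}\label{JMGT}
\begin{aligned}
&\tau p_{ttt}+p_{tt}-(\delta+\tau c^2)\Delta p_t-c^2\Delta p=\tfrac12(kp^2)_{tt}\quad\text{in }\Om,\\
&p_{\vert\partial\Om}=0,\qquad (p,p_t,p_{tt})\vert_{t=0}=(p_0,p_1,p_2).
\end{aligned}
\end{equation}
The relaxation time $\tau>0$, the speed of sound $c>0$, and the nonlinearity coefficient $k\neq0$ are fixed. The sound diffusivity $\delta\geq0$ is small. The data are taken in
\[
X_0=(H^2\cap H_0^1)(\Om)\times(H^2\cap H_0^1)(\Om)\times H_0^1(\Om).
\]

Kaltenbacher and Nikoli\'c~\cite{KN} proved that \eqref{JMGT} is well-posed in this space on a time interval independent of $\delta$, and that solutions converge there at a linear rate as $\delta\to0^+$. They left open how the diffusivity, the relaxation, and the nonlinearity interact. This interaction decides the behavior for large times. For each $\delta>0$, small solutions are global~\cite{KLP}, but the admissible size of the data depends on $\delta$. Are small solutions still global when $\delta=0$? If not, how long do they live, and how much diffusivity is needed to prevent blow-up?

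We answer these questions when $\Om\subset\R^3$ is a box satisfying a nonresonance condition, which holds for the cube and for almost every box. Let $T(\eps,\delta)$ be the infimum of the lifespans over all data of norm at most $\eps$, and let
\[
\eps_*(\delta)=\sup\{\eps\geq0:\ T(\eps,\delta)=\infty\}.
\]
Our main results state that $\eps_*(0)=0$ and, more precisely, that
\begin{equation}\label{main}
T(\eps,0)\asymp\frac1\eps\log\frac1\eps\quad\text{as }\eps\to0^+,\qquad
\eps_*(\delta)\asymp\delta\log\frac1\delta\quad\text{as }\delta\to0^+;
\end{equation}
see Theorems~\ref{Thm:Lower}, \ref{Thm:Blowup}, and~\ref{Thm:Sharp}. Balancing the quadratic term against the linear damping would suggest $1/\eps$ and $\delta$. Both guesses are off by exactly one logarithm.

The mechanism is as follows. A short wave traveling through a background pressure $p$ gains amplitude at the rate $kp/(2\tau)$. A standing wave of size $\eps$ has time average zero at each point, but not along every billiard ray. A thin pulse on a suitable ray therefore grows exponentially at a rate proportional to $\eps$. After a time of order $\eps^{-1}\log(1/\eps)$, a pulse that was initially negligible in $X_0$ has amplitude of order $1/\log(1/\eps)$. If its front is spherical and converging, this is enough to force blow-up. The linear damping acts for a time of order $1/\delta$ before the standing wave dies out, which explains the second relation in \eqref{main}.

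The exposition is organized as follows. Section~\ref{Sec:Setting} reviews related work and rewrites \eqref{JMGT} as a semilinear system. Section~\ref{Sec:Lower} contains the lower bounds in \eqref{main}. In Section~\ref{Sec:Lin}, we construct the standing wave and bound the growth of its perturbations. Section~\ref{Sec:Pulse} follows the pulse during its amplification. In Section~\ref{Sec:Blowup}, we prove that it blows up and complete the proof of \eqref{main}.

\section{Mathematical setting and related work}\label{Sec:Setting}
Equation \eqref{JMGT} arises when the Maxwell--Cattaneo law replaces the Fourier law in weakly nonlinear acoustics~\cite{Jordan}; a recent survey is~\cite{Ksurvey}. Its linearization at zero is exponentially stable for $\delta>0$ and only marginally stable for $\delta=0$~\cite{KLM}. For $\delta>0$, global existence with small data was proved in~\cite{KLP} on bounded domains and, for the Kuznetsov-type equation, in~\cite{RS} on $\R^3$. For $\delta=0$, it is known in the presence of a dissipative boundary feedback~\cite{BL}.

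Two blow-up results are closest to ours. Nikoli\'c and Winkler~\cite{NW} showed on smooth bounded domains that singularities are always of $L^\infty$ type, and that they occur for sufficiently \emph{large} data. Chen, Liu, Palmieri, and Qin~\cite{CLPQ} proved global nonexistence for the inviscid equation on $\R^n$, $n\leq3$, under integral conditions on the data. Neither result applies to small solutions in a cavity with Dirichlet walls, where each reflection reverses the sign of the wave. We are not aware of an earlier small-data blow-up result, or of a sharp threshold in $\delta$, in this setting.

Several of our tools have a long history. Averages along rays govern the decay of damped waves at high frequencies~\cite{Lebeau}, also for time-dependent damping~\cite{LLTT,Kleinhenz}. Nonlinear instability has been derived from sharp linear growth bounds in~\cite{GS}, and from approximate solutions of high order in~\cite{Grenier}. The logarithmic accumulation of quadratic effects along spherical fronts goes back to John~\cite{John}; for focusing waves and pulses, see~\cite{JMR,CR}. The last step of our proof uses the test function method~\cite{MP,ISW}, and the lower bounds use a normal form argument in the spirit of~\cite{Shatah}.

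\subsection{Notation and auxiliary results}
We assume throughout that
\begin{itemize}
\item[($A_1$)] $\Om=(0,L_1)\times(0,L_2)\times(0,L_3)$.
\end{itemize}
Let $D=(-\Delta)^{1/2}$ with Dirichlet conditions. For $n\in\mathbb N^3$, its eigenfunctions and eigenvalues are
\[
\varphi_n=\prod_{i=1}^3\sin\frac{\pi n_ix_i}{L_i},\qquad \omega_n=\Bigl(\sum_{i=1}^3a_in_i^2\Bigr)^{1/2},\qquad a_i=\frac{\pi^2}{L_i^2}.
\]
We call a triple $(l,m,n)$ \emph{coupled} if $l_i+m_i+n_i$ is odd for $i=1,2,3$. For all other triples, the reflections $x_i\mapsto L_i-x_i$ show that $\int_\Om\varphi_l\varphi_m\varphi_n=0$. The nonresonance condition reads as follows.
\begin{itemize}
\item[($A_2$)] There are $c_0,N_0>0$ such that every coupled triple satisfies
\[|\omega_l+\omega_m-\omega_n|\geq c_0(\omega_l+\omega_m+\omega_n)^{-N_0}.\]
\end{itemize}
For blow-up, a weaker assumption suffices.
\begin{itemize}
\item[$\widetilde{(A_2)}$] Every coupled triple satisfies $\omega_l+\omega_m\neq\omega_n$.
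\end{itemize}

\begin{lemma}\label{Lem:NR}
Assumption \textup{($A_2$)} holds if $a_1,a_2,a_3$ are proportional to odd integers, in particular for every cube. It also holds for all $L_2,L_3$ and almost every $L_1$.
\end{lemma}
\begin{proof}
Let $Q(x,y,z)=x^2+y^2+z^2-2xy-2yz-2zx$. By Heron's formula, $Q_{lmn}=Q(\omega_l^2,\omega_m^2,\omega_n^2)$ is the product of the four numbers $\omega_l\pm\omega_m\pm\omega_n$. It thus suffices to bound $|Q_{lmn}|$ from below by a negative power of $|l|+|m|+|n|$. For integers, $Q(x,y,z)\equiv x+y+z$ modulo $2$.

If the $a_i$ are odd integers and the triple is coupled, then $Q_{lmn}\equiv\sum_i(l_i+m_i+n_i)$ is odd, so $|Q_{lmn}|\geq1$. In general, $Q_{lmn}$ is a quadratic polynomial in $a_1$ with the odd leading coefficient $Q(l_1^2,m_1^2,n_1^2)$. The set of $a_1$ where $|Q_{lmn}|<(|l|+|m|+|n|)^{-20}$ therefore has measure at most $4(|l|+|m|+|n|)^{-10}$. This is summable over $\mathbb N^9$. The Borel--Cantelli lemma finishes the proof, since each $Q_{lmn}$ has at most two zeros.
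\end{proof}

We write $\cH^s$ for the scale of spaces with norms $\|f\|_s=\|D^sf\|_{L^2}$. Odd reflection identifies $\cH^s$ with the functions in $H^s(\mathbb T)$, $\mathbb T=\prod_i\R/2L_i\mathbb Z$, that are odd in each variable. We have $\cH^s=H^s(\Om)$ for $0\leq s<1/2$ and $\cH^s=H^s(\Om)\cap H_0^1(\Om)$ for $1\leq s\leq2$. In these two ranges, the usual product estimate~\cite{Taylor} gives
\begin{equation}\label{product}
\|fg\|_s\lesssim\|f\|_{L^\infty}\|g\|_s+\|g\|_{L^\infty}\|f\|_s .
\end{equation}
Functions in $\cH^4\subset C^2(\overline\Om)$ are multipliers on $\cH^s$ for $0\leq s\leq2$. We will also use
\begin{equation}\label{Strichartz}
\|e^{-itD}f\|_{L^2(0,1;L^\infty)}\lesssim\|f\|_{21/20}.
\end{equation}
This follows from the Strichartz estimate $\|e^{-it|\nabla|}f\|_{L^q(L^r)}\lesssim\|f\|_{\dot H^{2/q}}$ on $\R^3$, valid for $1/q+1/r=1/2$ and $2\leq r<\infty$~\cite{KT}. One takes $r=40$, uses $W^{1/10,40}\subset L^\infty$, and passes to $\mathbb T$ by finite speed of propagation.

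Constants denoted by $C$ or hidden in $\lesssim$ never depend on $\eps$ or $\delta$. The number $\eps$ is always small in terms of all fixed parameters.

\subsection{A semilinear form of the equation}
Let $\gamma=\delta/(\tau c^2)\leq1$. We multiply the time variable by $c\sqrt{1+\gamma}$ and the pressure by $(1+\gamma)k/2$. With $\Box=\partial_t^2-\Delta$, equation \eqref{JMGT} becomes
\begin{equation}\label{scaled}
(1+\tau\partial_t)\Box p=\partial_t^2F(p),\qquad F(p)=p^2-\gamma p,
\end{equation}
where $\tau$ now stands for $\tau c(1+\gamma)^{3/2}$. This number stays in a compact subset of $(0,\infty)$, and all our estimates are uniform there. The scaling changes times and norms by bounded factors, so all proofs are carried out for \eqref{scaled}.

Setting $q=F(p)-\tau\partial_tF(p)+\tau^2\Box p$ and $v=p_t-q_t$, we obtain the equivalent system
\begin{equation}\label{local}
p_t=v+q_t,\qquad v_t=\Delta p,\qquad \tau q_t+q=F(p).
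\end{equation}
To diagonalize it, let $J=(1-i\tau D)^{-1}$ and $J_1=(1+\tau^2D^2)^{-1}$, and define
\begin{equation}\label{defW}
W=(y,\rho)=(p+iD^{-1}v-Jq,\ J_1q),\qquad\text{so that}\quad p=p[W]:=\re y+\rho.
\end{equation}
Since $1-J=-i\tau DJ$, system \eqref{local} turns into
\begin{equation}\label{diag}
W_t=\cL W+\cM F(p[W]),\quad \cL W=(-iDy,-\rho/\tau),\quad \cM f=\tfrac1\tau((1-J)f,\,J_1f).
\end{equation}
We let $\cW^s=\cH^s\times\cH^s$, with a complex first component. The operator $\cM$ maps $\cH^s$ boundedly into $\cH^s\times\cH^{s+2}$.

\begin{proposition}\label{Prop:Local}
For $W(0)\in\cW^2$, equation \eqref{diag} has a unique maximal mild solution $W\in C([0,\Tm);\cW^2)$. If $\Tm<\infty$, then $\int_0^{\Tm}\|p\|_{L^\infty}\,\mathrm dt=\infty$. The map $(p_0,p_1,p_2)\mapsto W(0)$ is locally Lipschitz from $X_0$ to $\cW^2$, and for such data $(p,p_t,p_{tt})\in C([0,\Tm);X_0)$.
\end{proposition}
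\begin{proof}
The first two claims follow from Picard iteration, \eqref{product}, and Gronwall's inequality. For data in $X_0$, we have $q(0)\in L^2$, and thus $\rho(0)\in\cH^2$. The identities $\re y=p-\rho$ and $D\im y=p_t+(\rho-F(p))/\tau$ then give the Lipschitz property. Finally, $z=p+\tau p_t$ and $\zeta=z_t-\partial_tF(p)$ solve
\[z_t=\zeta+(2p-\gamma)(z-p)/\tau,\qquad \zeta_t=\Delta z.\]
Given $p\in C(\cH^2)$, this is a linear system that is well-posed in both $\cH^1\times L^2$ and $\cH^2\times\cH^1$. Hence the regularity of the data persists.
\end{proof}
These are the solutions considered in~\cite{KN}. The criterion for blow-up is a version of the one in~\cite{NW}.

\section{Lower bounds for the lifespan and global existence}\label{Sec:Lower}
We begin with the existence part of \eqref{main}. Low frequencies do not interact resonantly, while high frequencies carry only a small part of the $L^\infty$ norm. This gains a power of $\eps$, which the Gronwall inequality converts into a logarithm.

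\begin{theorem}\label{Thm:Lower}
Let \textup{($A_1$)} and \textup{($A_2$)} hold. There are $\eps_0,\delta_0,c_1,C_1>0$ with the following property. If $0<\eps\leq\eps_0$, $0\leq\delta\leq\delta_0$, and $\|(p_0,p_1,p_2)\|_{X_0}\leq\eps$, then the solution of \eqref{JMGT} satisfies
\[\Tm\geq c_1\eps^{-1}\log(1/\eps).\]
If also $\delta\geq C_1\eps/\log(1/\eps)$, then $\Tm=\infty$ and $\|p(t)\|_{L^\infty}\lesssim\eps e^{-c_1\delta t}$.
\end{theorem}
\begin{proof}
Let $\cL_\gamma W=\cL W-\gamma\cM p[W]$. On the mode $\varphi_n$, in the variables $(y,\bar y,\rho)$, this operator is a uniformly $O(\gamma)$ perturbation of $\operatorname{diag}(-i\omega_n,i\omega_n,-1/\tau)$. The diagonal entries are uniformly separated. For small $\gamma$, the perturbed matrices thus have uniformly bounded spectral projections and eigenvalues $\pm i\omega_n+O(\gamma)$ and $-1/\tau+O(\gamma)$. The first two have real part
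\[-\frac{\gamma\tau\omega_n^2}{2(1+\tau^2\omega_n^2)}+O(\gamma^2).\]
Hence there is $\kappa>0$ such that all real parts are at most $-\kappa\gamma$, and $\|e^{t\cL_\gamma}\|_{\cW^s\to\cW^s}\lesssim e^{-\kappa\gamma t}$.

Let $\Theta(t)=\int_0^te^{-\kappa\gamma t'}\,\mathrm dt'$. We consider the times at which
\begin{equation}\label{window}
\eps\Theta(t)\leq\beta_0\log(1/\eps),
\end{equation}
with $\beta_0\leq1$ to be chosen. Put $W_L=e^{t\cL_\gamma}W(0)$, $p_L=p[W_L]$, and $Z(t)=\int_0^te^{(t-t')\cL_\gamma}\cM p_L^2\,\mathrm dt'$. We claim that, for some $\nu>0$ depending only on $N_0$,
\begin{equation}\label{gain}
\|Z(t)\|_{\cW^{7/4}}\lesssim\eps^{1+\nu}e^{-\kappa\gamma t}.
\end{equation}
If $\gamma\geq\eps^{1/2}$, this follows from $\Theta\leq1/(\kappa\gamma)$. Otherwise, let $\Pi_R$ be the projection onto the frequencies $\omega_n\leq R=\eps^{-1/(2N_0+22)}$. By \eqref{product},
\[\|p_L^2-\Pi_R(\Pi_Rp_L)^2\|_{7/4}\lesssim R^{-1/4}\eps^2e^{-2\kappa\gamma t}.\]
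This part contributes at most $CR^{-1/4}\eps\log(1/\eps)e^{-\kappa\gamma t}$ to $Z$.

The remaining part consists of $O(R^9)$ terms, indexed by coupled triples. Each has a coefficient $O(\eps^2)$ and the time dependence
\[\int_0^te^{\mu_3(t-t')+(\mu_1+\mu_2)t'}\,\mathrm dt'=\frac{e^{(\mu_1+\mu_2)t}-e^{\mu_3t}}{\mu_1+\mu_2-\mu_3},\]
where the $\mu_j$ are eigenvalues belonging to the three modes. If one of them is close to $-1/\tau$, the denominator is bounded away from zero. Otherwise, ($A_2$) and $\gamma\leq R^{-N_0-11}$ bound its modulus from below by a multiple of $R^{-N_0}$. These terms contribute at most $CR^{N_0+11}\eps^2e^{-\kappa\gamma t}=C\eps^{3/2}e^{-\kappa\gamma t}$, which proves \eqref{gain}.

Now let $X(t)=e^{\kappa\gamma t}\|W(t)-W_L(t)\|_{\cW^{7/4}}$. As long as $X\leq\eps$, Duhamel's formula and the algebra property of $\cH^{7/4}$ give
\[X(t)\lesssim\eps^{1+\nu}+\int_0^t\eps e^{-\kappa\gamma t'}X(t')\,\mathrm dt'.\]
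By Gronwall's inequality and \eqref{window}, $X\lesssim\eps^{1+\nu-C\beta_0}$. We choose $\beta_0$ with $C\beta_0\leq\nu/2$. Then $X\leq\eps/2$, and by continuity $\|p(t)\|_{L^\infty}\lesssim\eps e^{-\kappa\gamma t}$. Proposition~\ref{Prop:Local} shows that the solution exists as long as \eqref{window} holds. Both claims follow from $\Theta(t)\leq\min\{t,1/(\kappa\gamma)\}$.
\end{proof}

\section{The linearized equation around a standing wave}\label{Sec:Lin}
We now turn to blow-up and assume from here on only ($A_1$) and $\widetilde{(A_2)}$. Let $\varphi=\varphi_{(1,1,1)}$ and $\omega=\omega_{(1,1,1)}$. It is convenient to work on the time interval $[-T,0]$, where
\begin{equation}\label{range}
\eps^{-1}\leq T\leq\eps^{-3/2},\qquad \gamma T\leq g\leq1 .
\end{equation}
The small constant $g$ will be fixed later. Perturbations of the standing wave $\eps\varphi\cos\omega t$ grow by a large power of $1/\eps$, so we first correct this wave to arbitrary order.

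\begin{proposition}\label{Prop:Pump}
For each $N$, there are functions $(p^0,v^0,q^0)$, smooth in $t\in[-T,0]$, such that
\begin{equation}\label{pump}
\|p^0-\eps\varphi\cos\omega t\|_4\leq Cg\eps+C_N\eps^{3/2},\qquad \|p^0_t\|_2+\|v^0\|_2+\|q^0\|_2\leq C_N\eps,
\end{equation}
where $C$ does not depend on $N$ or $g$. The function $W^0$ associated with them by \eqref{defW} solves \eqref{diag} up to a residual of norm at most $C_N\eps^N$ in $\cW^2$.
\end{proposition}
\begin{proof}
Let $\cP^s$ be the class of real sums $f=\sum_{|h|\leq H}e^{ih\omega t}f_h(t/T)$, with $H$ fixed, whose coefficients $f_h$ are bounded in $C^j([-1,0];\cH^s)$ for every $j$, uniformly in the parameters. We regard $f$ as the collection of its coefficients. On the $h$th one, $\partial_t$ acts as $ih\omega+T^{-1}\partial$, where $\partial$ is the derivative in the slow variable $t/T$. The operator
\[\mathcal I=\sum_{j=0}^N(-\tau/T)^j(1+i\tau h\omega)^{-j-1}\partial^j\]
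inverts $1+\tau\partial_t$ up to $O(T^{-N-1})$. We look for approximate zeros of
\[\cR(p)=\mathcal Ap-\partial_t^2\mathcal I(p^2),\qquad \mathcal A=\Box+\gamma\partial_t^2\mathcal I .\]

Let $\Pi$ project the $h$th coefficient onto $\ker(D^2-h^2\omega^2)$, and let $\cK=\Pi\cP^2\subset\cP^4$. The projection commutes with $\mathcal A$, $\partial_t$, and $\mathcal I$. By $\widetilde{(A_2)}$,
\begin{equation}\label{KK}
\Pi(f\tilde f)=0\qquad\text{for }f,\tilde f\in\cK .
\end{equation}
Moreover, $\mathcal A=D^2-h^2\omega^2+O(T^{-1})$, where the remainder acts on $\cP^4$. On $\cK$,
\[\mathcal A=T^{-1}\mathcal A_1+O(T^{-2}),\qquad \mathcal A_1=2ih\omega\,\partial-\frac{\gamma Th^2\omega^2}{1+i\tau h\omega}.\]

We construct by induction on $n\geq0$ functions $p\in\eps\cK+\eps^2\cP^4$ with
\begin{equation}\label{induction}
(1-\Pi)\cR(p)\in\eps^{2+n/2}\cP^2,\qquad \Pi\cR(p)\in\eps^{3+n/2}\cK .
\end{equation}
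For $n=0$, take $p=\eps\varphi\re e^{(i\omega+\mu)t}$ with $2i\omega\mu=\gamma\omega^2/(1+i\tau\omega)$. Then $\mathcal A_1p=0$, and \eqref{induction} follows from \eqref{KK} and $T^{-1}\leq\eps$. This function differs from $\eps\varphi\cos\omega t$ by $O(g\eps)$.

The induction step consists of two corrections. First, we add
\[-(D^2-h^2\omega^2)^{-1}(1-\Pi)\cR(p)\in\eps^{2+n/2}\cP^4.\]
After this, the whole residual belongs to $\eps^{3+n/2}\cP^2$. Next, we add the solution $f$ of the linear ordinary differential equations $\mathcal A_1f=-T\,\Pi\cR(p)$ with zero initial values. The harmonic $h=0$ does not occur in $\cK$, and $\gamma T\leq1$, so $f\in T\eps^{3+n/2}\cK\subset\eps^{3/2+n/2}\cK$. The linear term $\mathcal Af$ cancels $\Pi\cR(p)$ up to $\eps^{4+n/2}\cK$. The quadratic term $2pf+f^2$ belongs to $\eps^{5/2+n/2}\cP^2$, and by \eqref{KK} its projection belongs to $\eps^{7/2+n/2}\cK$. This gives \eqref{induction} for $n+1$.

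We stop at $n=2N$ and set $p^0=p$, $q^0=\mathcal IF(p^0)$, and $v^0=p^0_t-q^0_t$. All corrections lie in $\eps^{3/2}\cP^4$, which yields \eqref{pump}. The first equation in \eqref{local} holds exactly, and the other two hold up to $O(\eps^N)$ in $\cH^2$.
\end{proof}

We next compute the average of the standing wave along billiard rays. After unfolding the box, these are straight lines, and $\varphi$ is replaced by its even extension
\[\Phi(x)=\prod_{i=1}^3|\sin(\pi x_i/L_i)|=\sum_j\hat\Phi_je^{ij\cdot x},\qquad j\in\prod_{i=1}^3(2\pi/L_i)\mathbb Z .\]
The coefficients $\hat\Phi_j$ are absolutely summable and all nonzero. For $\theta\in\mathbb S^2$, we have
\begin{equation}\label{mean}
\lim_{S\to\infty}\frac1S\int_{t_0}^{t_0+S}\Phi(x+t\theta)\cos\omega t\,\mathrm dt=\re\sum_{j\cdot\theta=\omega}\hat\Phi_je^{ij\cdot x}=:\langle\Phi\rangle(x,\theta),
\end{equation}
uniformly in $x$ and $t_0$. Let $\Lambda=\sup_{x,\theta}\langle\Phi\rangle(x,\theta)$.

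\begin{lemma}\label{Lem:Rays}
We have $\Lambda>0$ and
\[\limsup_{S\to\infty}\ \sup_{x,\theta,t_0}\ \Bigl|\frac1S\int_{t_0}^{t_0+S}\Phi(x+t\theta)\cos\omega t\,\mathrm dt\Bigr|\leq\Lambda .\]
\end{lemma}
\begin{proof}
Replacing $x$ by $x+\pi\theta/\omega$ changes the sign of $\langle\Phi\rangle$, so $\Lambda=\sup|\langle\Phi\rangle|$. Choose $j$ with $|j|>\omega$ and $\theta$ with $j\cdot\theta=\omega$. Then $\langle\Phi\rangle(\cdot,\theta)$ has a nonzero Fourier coefficient, and hence $\Lambda>0$.

For the second claim, consider sequences $S_n\to\infty$, $\theta_n\to\theta$, and arbitrary $x_n$ and initial times. The integrand equals $\re\sum_j\hat\Phi_je^{ij\cdot x_n+it(j\cdot\theta_n-\omega)}$. By dominated convergence, the average of the terms with $j\cdot\theta\neq\omega$ tends to zero. The other terms add up to $\langle\Phi\rangle(x_n+t(\theta_n-\theta),\theta)$, which is bounded in modulus by $\Lambda$.
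\end{proof}

The following result says that no perturbation grows appreciably faster than a short wave on the best ray. We set
\[\lambda=\Lambda\eps/\tau,\qquad \tn{W}_s=\|y\|_s+\|\rho\|_{s+1/2}.\]

\begin{proposition}\label{Prop:Growth}
Let $\eta>0$ and $0\leq s\leq5/4$. If $g$ is small enough, independently of $N$, then the propagator $\mathcal U$ of
\[E_t=\cL E+\cM\bigl((2p^0-\gamma)p[E]\bigr)\]
satisfies $\tn{\mathcal U(t,t')E}_s\lesssim e^{(1+\eta)\lambda(t-t')}\tn{E}_s$ for $-T\leq t'\leq t\leq0$.
\end{proposition}
\begin{proof}
Fix $S\geq1$. By Duhamel's formula, \eqref{pump}, and $\gamma\leq g\eps$, the operator $\mathcal U(t_0+S,t_0)$ equals
\[e^{S\cL}+2\eps\int_0^Se^{(S-t)\cL}\cM\,\varphi\cos\omega(t_0+t)\,p[e^{t\cL}\,\cdot\,]\,\mathrm dt+O(Sg\eps)+O_{S,N}(\eps^{3/2}).\]
In the first two terms, the block mapping $y$ to $y$ is $e^{-iSD}(1+\eps S\cY)$, where
\[\cY y=\frac1{\tau S}\int_0^Se^{itD}(1-J)\,\Phi\cos\omega(t_0+t)\,\bigl(e^{-itD}y+e^{itD}\bar y\bigr)\,\mathrm dt .\]
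The block mapping $y$ to $\rho$ has norm $O(\eps)$ independently of $S$, because of the factor $e^{-(S-t)/\tau}$. The two blocks acting on $\rho$ have total norm at most $e^{-S/\tau}+C\eps S\leq1$. Therefore,
\[\|\mathcal U(t_0+S,t_0)\|\leq1+\eps S\bigl(\|\cY\|+C/S+Cg+C_{S,N}\eps^{1/2}\bigr).\]
By iteration, it suffices to show the following: for each $\eta'>0$, there are arbitrarily large $S$ with $\|\cY\|_{\cH^s\to\cH^s}\leq(\Lambda+C\eta')/\tau$ for all $t_0$.

The function $|\sin|$ belongs to $H^{5/4}$ on the circle, and such functions of one variable are multipliers on $H^s(\mathbb T)$. At the cost of an error $\eta'$, both in the multiplier norm and in $L^\infty$, we may thus replace $\Phi$ by a product of partial Fourier sums. The matrix of $\cY$ in the basis $(\varphi_n)$ is then banded. Its nonzero entries connect only indices $m,n$ with $m_i\equiv n_i$ modulo $2$, so that $((1,1,1),m,n)$ is coupled.

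The entries of the term containing $\bar y$ oscillate with frequencies $\omega_m+\omega_n\pm\omega\geq\omega$. This term has norm $O(1/S)$. Denote the remaining, complex-linear term by $\cY_S(t_0)$. Its entries oscillate with frequencies $\omega_n-\omega_m\pm\omega$, which are nonzero by $\widetilde{(A_2)}$. With $\Pi^R=1-\Pi_R$, the operator $\cY_S-\Pi^R\cY_S\Pi^R$ has only finitely many nonzero entries, and so its norm is $O_R(1/S)$.

It remains to treat high frequencies. By Lemma~\ref{Lem:Rays}, we can fix $S_0$ so that all ray averages of the truncated $\Phi$ over intervals of length $S_0$ have modulus at most $\Lambda+2\eta'$. For the finitely many $j$ that occur,
\[|\xi+j|-|\xi|=j\cdot\xi/|\xi|+O(1/|\xi|),\qquad (1-i\tau|\xi+j|)^{-1}=O(1/|\xi|).\]
Up to an operator of order $-1$, $\cY_{S_0}(t_0)$ is therefore the pseudodifferential operator $B$ on $\mathbb T$ with the smooth symbol of order zero
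\[\frac1{\tau S_0}\int_0^{S_0}\Phi(x+t\xi/|\xi|)\cos\omega(t_0+t)\,\mathrm dt .\]
Put $M=(\Lambda+3\eta')/\tau$. G\aa rding's inequality~\cite{Taylor}, applied to $M^2-B^*B$, gives $\|Bf\|_{H^s}^2\leq M^2\|f\|_{H^s}^2+C\|f\|_{H^{s-1/2}}^2$, uniformly in $t_0$. For large $R$, it follows that $\|\Pi^R\cY_{S_0}(t_0)\Pi^R\|\leq(\Lambda+4\eta')/\tau$. For $S=nS_0$,
\[\cY_S(t_0)=\frac1n\sum_{j=0}^{n-1}e^{ijS_0D}\,\cY_{S_0}(t_0+jS_0)\,e^{-ijS_0D},\]
so $\Pi^R\cY_S\Pi^R$ obeys the same bound. Taking $n$ large completes the proof.
\end{proof}

\section{Amplification of a converging pulse}\label{Sec:Pulse}
Our next goal is to place a pulse on a nearly optimal ray and to follow the nonlinear solution through many reflections.

Fix $\eta=10^{-3}$. Choose $(x_*,\theta)$ with $\langle\Phi\rangle(x_*,\theta)\geq(1-\eta)\Lambda$. By continuity and reflection symmetry, we may assume that $x_*\in\Om$. Fix $t_1\in(0,1]$ such that the ball of radius $3t_1$ around $x_*$ lies in $\Om$. For a large integer $K\geq1000$, to be fixed in Section~\ref{Sec:Blowup}, set
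\begin{equation}\label{parameters}
\ell=\eps^K,\quad w=\ell^{3/10},\quad \alpha=\frac{\tau}{4\log(1/\eps)},\quad T=\frac4\lambda\log\frac1\ell,\quad N=6K .
\end{equation}
Here $\ell$ is the thickness of the pulse, $w$ is its aperture, and $\alpha$ is its final amplitude. Note that $e^{-\lambda T}=\ell^4$, and that the bounds on $T$ in \eqref{range} hold for small $\eps$. From now on, constants do not depend on $K$ unless indicated.

\subsection{Estimates for thin pulses}
On $\R^3$, we use the coordinates
\[r=|x-x_*|,\qquad \hat x=(x-x_*)/r,\qquad \vartheta=(r+t)/\ell .\]
For $-T\leq t\leq-t_1$, let $\Sigma_t=\{|\vartheta|\leq1,\ |\hat x+\theta|\leq2w\}$. This set contains the point $\Gamma(t)=x_*+t\theta$. It has diameter $O(wT)$ and volume $O(\ell w^2T^2)$. If $|\theta_i|\geq1/\sqrt3$, it meets each line parallel to the $x_i$-axis in a set of length $O(\ell)$. We call $f$ a \emph{pulse of size $a$} if it is supported in $\Sigma_t$ and $|\partial_x^\beta f|\leq a\ell^{-|\beta|}$ for $|\beta|\leq2$.

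Let $\mathcal G$ be the group generated by the reflections in the faces of $\Om$. We fold functions on $\R^3$ into the box by
\[f^\flat=\sum_{\sigma\in\mathcal G}(\det\sigma)\,f\circ\sigma .\]
Folding commutes with $\Delta$. If $f$ is supported in a unit ball, then $\|f^\flat\|_s\lesssim\|f\|_{H^s(\R^3)}$ for every real $s$. For a pulse, at most eight terms of the sum are nonzero in $\Om$.

Errors will be measured in the norms
\[\|f\|_Y=\ell^{-3/5}\|f\|_{2/5}+\ell^{1/20}\|f\|_{21/20},\qquad \tn{W}_Y=\|y\|_Y+\|D^{1/2}\rho\|_Y .\]
The second term in $\|\cdot\|_Y$ gives access to \eqref{Strichartz}. The first is weak enough to tolerate the long waves shed by the pulse. We have
\begin{equation}\label{Ybound}
\|f\|_Y\lesssim\ell^{-1}\|(1+\ell D)^{21/20}f\|_0\lesssim\ell^{-1}(\|f\|_0+\ell^2\|f\|_2).
\end{equation}
The first inequality can be reversed if $f$ has only frequencies $\omega_n\geq1/\ell$.

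\begin{lemma}\label{Lem:Thin}
If $f$ is a pulse of size $a$, then
\[\|f^\flat\|_Y\lesssim aTw\ell^{-1/2},\qquad \|D^{-1}f^\flat\|_Y\lesssim aTw\ell^{2/5},\qquad \|f^\flat u\|_Y\lesssim a\|u\|_Y .\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{Ybound} and the volume of $\Sigma_t$. For the second, let $x'$ denote the two variables other than $x_i$. Since $L^1(\R)\subset H^{-3/5}(\R)$,
\[\|f\|_{H^{-3/5}}\lesssim\|f\|_{L^2_{x'}(L^1_{x_i})}\lesssim a\ell wT .\]
We also have $\ell^{1/20}\|f\|_{H^{1/20}}\lesssim a\ell^{1/2}wT$.

For the third bound, let $\Sigma'$ be the support of $f^\flat$ in $\Om$. The Leibniz rule gives
\begin{equation}\label{Leibniz}
\|f^\flat u\|_0+\ell^2\|f^\flat u\|_2\lesssim a\sum_{|\beta|\leq2}\ell^{|\beta|}\|\partial^\beta u\|_{L^2(\Sigma')} .
\end{equation}
By interpolation with $L^2$, multiplication by $f^\flat$ has norm $O(a)$ with respect to $\|(1+\ell D)^{21/20}\cdot\|_0$. This proves the claim for the part of $u$ with frequencies above $1/\ell$. The one-dimensional embedding $H^{2/5}\subset L^{10}$ and H\"older's inequality in $x_i$ yield $\|\cdot\|_{L^2(\Sigma')}\lesssim\ell^{2/5}\|\cdot\|_{H^{2/5}(\mathbb T)}$. For the part of $u$ with frequencies below $1/\ell$, the right-hand side of \eqref{Leibniz} is thus $O(a\ell^{2/5}\|u\|_{2/5})$. We conclude by \eqref{Ybound}.
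\end{proof}

\subsection{The approximate solution}
Let $\tilde p^0$ be the $\mathcal G$-invariant extension of $p^0$ to $\R^3$; it is Lipschitz in $(t,x)$. Let $\operatorname{sgn}$ be the function that equals $\det\sigma$ on $\sigma\Om$. Along the ray, define
\[b(t)=\tilde p^0(t,\Gamma(t))-\frac\gamma2,\qquad \varsigma(t)=\frac1{2w}\int_{t-w}^{t+w}\operatorname{sgn}(\Gamma(t'))\,\mathrm dt',\]
as well as
\[G(t)=\exp\Bigl(-\frac1\tau\int_t^{-t_1}b\,\mathrm dt'\Bigr),\qquad I(t)=\int_t^{-t_1}\frac{\varsigma(t')G(t')}{2\tau|t'|}\,\mathrm dt' .\]
By \eqref{mean}, $\int_t^{-t_1}\Phi(\Gamma(t'))\cos\omega t'\,\mathrm dt'\geq(1-2\eta)\Lambda|t|-C$. We now fix $g$ so small that Proposition~\ref{Prop:Growth} holds for $s=2/5$ and $s=21/20$, and that \eqref{pump} implies
\begin{equation}\label{Gbound}
G(t)\leq2e^{-(1-3\eta)\lambda|t|}\qquad\text{for }-T\leq t\leq-t_1 .
\end{equation}
Since $T\leq\eps^{-3/2}$, it follows that
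\begin{equation}\label{Ibound}
\int_{-T}^{-t_1}\frac{G(t)}{|t|}\,\mathrm dt\leq4\log\frac1\eps,\qquad \alpha|I(t)|\leq\frac12 .
\end{equation}

Take smooth functions $0\leq\chi_0,\chi_1\leq1$, supported in $(-1,1)$ and in the ball of radius $2$ in $\R^3$, and equal to one near the origin. With $\chi=\chi_0(\vartheta)\chi_1((\hat x+\theta)/w)$, we define
\begin{equation}\label{defP}
P(t,x)=A(t,\vartheta,\hat x)=\frac{G(t)}{|t|}\,\frac{\alpha\chi}{1+\alpha\chi I(t)},\qquad F_0=2bA+\varsigma A^2 .
\end{equation}
Then $P$ is a pulse of size $C\alpha G/|t|$. At fixed $(\vartheta,\hat x)$, its profile solves the Riccati equation
\begin{equation}\label{Riccati}
A_t=\frac A{|t|}+\frac{F_0}{2\tau}.
\end{equation}
Let $V=P_t-F_0/\tau$, and let $W^P=(P^\flat+iD^{-1}V^\flat,0)$. By \eqref{defW}, this corresponds to $(p,v,q)=(P^\flat,V^\flat,0)$.

\begin{lemma}\label{Lem:Residual}
On $[-T,-t_1]$, the function
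\[\cE=W^P_t-\cL W^P-\cM\bigl(F(p^0+P^\flat)-F(p^0)\bigr)\]
satisfies $\int_{-T}^{-t_1}G^{-1}\tn{\cE}_Y\,\mathrm dt\lesssim T^3\ell^{1/10}$.
\end{lemma}
\begin{proof}
Let $\mathsf R=V_t-\Delta P$. In the coordinates $(t,\vartheta,\hat x)$, the terms of order $\ell^{-2}$ in $\mathsf R$ cancel. By \eqref{Riccati}, so do those of order $\ell^{-1}$, leaving
\[\mathsf R=\frac{2\vartheta}{r|t|}A_\vartheta+A_{tt}-\frac1\tau(F_0)_t-\frac1{r^2}\Delta_{\mathbb S^2}A .\]
Here the time derivatives are taken at fixed $(\vartheta,\hat x)$. Since $|\varsigma'|\leq1/w$ and $|b'|\lesssim1$, the function $\mathsf R$ is a pulse of size $CGw^{-2}$. A direct computation gives
\[\cE=\bigl(\tau^{-1}JF_0^\flat+iD^{-1}\mathsf R^\flat,\ -\tau^{-1}J_1F_0^\flat\bigr)-\cM(Z_1+Z_2),\]
where
\[Z_1=(2p^0-\gamma-2b)P^\flat,\qquad Z_2=(P^\flat)^2-\varsigma\,(P^2)^\flat .\]
By the second bound in Lemma~\ref{Lem:Thin}, the first term has norm $O(GT\ell^{2/5}/w)=O(GT\ell^{1/10})$. On the support of $P^\flat$, the factor $2p^0-\gamma-2b$ is $O(wT)$, and its first two spatial derivatives are bounded. Hence \eqref{Ybound} gives $\|Z_1\|_Y\lesssim GT^2w^2\ell^{-1/2}=GT^2\ell^{1/10}$.

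The term $Z_2$ vanishes unless $\Gamma(t)$ is within distance $O(wT)$ of the boundary of a cell $\sigma\Om$. Indeed, at all other times $\Sigma_t$ lies in a single cell $\sigma\Om$, and $\varsigma(t)=\det\sigma$. The ray crosses $O(T)$ faces, each at one of three fixed angles, and keeps a fixed distance from the faces parallel to it. The exceptional times thus have measure $O(wT^2)$. At these times, $\|Z_2\|_Y\lesssim GTw\ell^{-1/2}$ by Lemma~\ref{Lem:Thin}. Integration in time proves the claim.
\end{proof}

\subsection{Control of the exact solution}
We can now show that the solution carries the pulse up to the time $-t_1$. For the blow-up argument, we also need to know what happens afterwards if the pulse is removed.

\begin{proposition}\label{Prop:Error}
Let $W(-T)\in\cW^2$ satisfy $\tn{(W-W^0-W^P)(-T)}_Y\leq\ell^5$. Then the solution $W$ of \eqref{diag} exists on $[-T,-t_1]$. The solution $\overline W$ with
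\[\overline W(-t_1)=W(-t_1)-W^P(-t_1)\]
exists on $[-t_1,0]$, and $\bar p=p[\overline W]$ satisfies $\|\bar p\|_{L^2(-t_1,0;L^\infty)}\lesssim\eps$.
\end{proposition}
\begin{proof}
Let $E=W-W^0-W^P$ for $t\leq-t_1$ and $E=\overline W-W^0$ for $t\geq-t_1$. Set $P$ and $\cE$ to zero for $t>-t_1$. Then $E$ is continuous, and with $u=p[E]$ it solves
\begin{equation}\label{erroreq}
E_t=\cL E+\cM\bigl((2p^0-\gamma)u\bigr)+\cM\bigl(2P^\flat u+u^2\bigr)-\cE-\cE^0 .
\end{equation}
Here $\cE^0$ is the residual of $W^0$, and $\tn{\cE^0}_Y\leq C_N\ell^{-1}\eps^N=C_N\ell^5$. We work on the maximal interval on which $E$ exists and $\int_{-T}^t\|u\|_{L^\infty}\,\mathrm dt'\leq1$.

Let $X(t)=e^{(1+\eta)\lambda|t|}\tn{E(t)}_Y$. By \eqref{Gbound} and $e^{-\lambda T}=\ell^4$, we have $e^{(1+\eta)\lambda|t|}G(t)\leq2\ell^{-16\eta}$. Proposition~\ref{Prop:Growth}, Lemmas~\ref{Lem:Thin} and~\ref{Lem:Residual}, and \eqref{product} then give
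\[X(t)\lesssim C_NT\ell^{1-4\eta}+T^3\ell^{1/10-16\eta}+\int_{-T}^t\Bigl(\mathbf 1_{t'\leq-t_1}\frac{\alpha G(t')}{|t'|}+\|u\|_{L^\infty}\Bigr)X(t')\,\mathrm dt' .\]
By \eqref{Ibound}, the coefficient of $X$ has a bounded integral. Since $T\leq\ell^{-0.0015}$, Gronwall's inequality yields $\tn{E}_Y\leq X\leq\ell^{0.07}$.

The same estimates show that the terms after $\cL E$ in \eqref{erroreq} have $\tn{\cdot}_Y$-norm with integral $O(\ell^{0.07})$ over each unit time interval. Recall that $\tn{\cdot}_{21/20}\leq\ell^{-1/20}\tn{\cdot}_Y$. We apply \eqref{Strichartz} to the first component of $E$, and the embedding $\cH^{31/20}\subset L^\infty$ to the second. On each unit time interval, we obtain
\[\|u\|_{L^2(L^\infty)}\lesssim\ell^{0.02}.\]
Consequently, $\int_{-T}^t\|u\|_{L^\infty}\,\mathrm dt'\lesssim T\ell^{0.02}$, which is smaller than $1/2$. By continuity and Proposition~\ref{Prop:Local}, $E$ exists up to $t=0$. The last claim follows from $\bar p=p^0+u$ and $\ell^{0.02}\leq\eps$.
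\end{proof}

\section{Blow-up of small solutions and the sharp threshold}\label{Sec:Blowup}
At the time $-t_1$, the pulse has amplitude of order $\alpha$ and is heading for the point $x_*$. While it converges, the quadratic term accumulates over a range of radii whose logarithmic length is comparable to $\log(1/\ell)$. Since $\alpha\log(1/\ell)=\tau K/4$, we expect blow-up for large $K$. We now prove this.

\begin{theorem}\label{Thm:Blowup}
Let \textup{($A_1$)} and $\widetilde{(A_2)}$ hold. There are $\eps_0,c_2,C_2>0$ with the following property. If
\[0<\eps\leq\eps_0,\qquad 0\leq\delta\leq c_2\,\eps/\log(1/\eps),\]
then there is a nonempty open set of data in $X_0$, all of norm at most $\eps$, for which the solution of \eqref{JMGT} satisfies
\[\Tm\leq C_2\,\eps^{-1}\log(1/\eps),\qquad \limsup_{t\to\Tm}\|p(t)\|_{L^\infty}=\infty .\]
In particular, such data can be taken to be finite sums of Dirichlet eigenfunctions.
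\end{theorem}
\begin{proof}
Once $K$ is fixed, the assumption on $\delta$ gives $\gamma T\leq g$ for small $c_2$. We first specify the data. At $t=-T$, take $(p,v,q)=(p^0+P^\flat,v^0+V^\flat,q^0)$. By \eqref{Gbound},
\[\|P^\flat(-T)\|_3+\|V^\flat(-T)\|_2\lesssim G(-T)\ell^{-3}\lesssim\ell^{1-12\eta},\]
so $\|p\|_3+\|v\|_2+\|q\|_2\leq C_N\eps$. According to \eqref{local}, the corresponding Cauchy data are
\[p_0=p,\qquad p_1=v+\frac{F(p)-q}\tau,\qquad p_2=\Delta p+\frac{F'(p)p_1}\tau-\frac{F(p)-q}{\tau^2}.\]
Their norm in $X_0$ is at most $C_N\eps$. By Proposition~\ref{Prop:Local}, all data in a neighborhood satisfy the hypothesis of Proposition~\ref{Prop:Error}. We show that none of these solutions exists on $[-T,0]$. The theorem then follows after shifting time and changing $\eps$ by a constant factor.

Suppose that $W$ exists on $[-T,0]$. On $[-t_1,0]$, let $(d,\tilde v,\tilde q)$ be the difference of the solutions of \eqref{local} that correspond to $W$ and $\overline W$. Then
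\begin{equation}\label{difference}
d_t=\tilde v+\tilde q_t,\qquad \tilde v_t=\Delta d,\qquad \tau\tilde q_t+\tilde q=\tilde F:=d^2+(2\bar p-\gamma)d .
\end{equation}
The data at $t=-t_1$ are exactly $(P,V,0)$, and they are supported in $\Sigma_{-t_1}\subset\Om$.

We first note that $d$ vanishes ahead of the pulse, that is, for $\vartheta<-1$. Indeed, put $\mathbf f=\int_{-t_1}^t\nabla d\,\mathrm dt'$. In the cone $r<|t|-\ell$, we have $d_t=\operatorname{div}\mathbf f+\tilde q_t$, $\mathbf f_t=\nabla d$, and $\tau\tilde q_t+\tilde q=(p+\bar p-\gamma)d$. The coefficient is bounded and the data vanish. Gronwall's inequality for $\int_{r<|t|-\ell}(d^2+|\mathbf f|^2+\tilde q^2)\,\mathrm dx$ proves the assertion.

Let $L=\frac1{10}\log(1/\ell)$. Take a smooth $0\leq\chi_2\leq1$ that equals one on $(-\infty,1/2]$ and zero on $[1,\infty)$. We use the test function
\[\Psi=\frac{h(\vartheta)\psi(\hat x)\varrho(r)}r,\]
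where
\[h=(1-\vartheta)_+^4,\qquad \psi=\chi_1\Bigl(\frac{\hat x+\theta}w\Bigr)^4,\qquad \varrho=\chi_2\Bigl(\frac{\log(t_1/r)}L\Bigr)^4 .\]
On its support, $r\geq r_0:=t_1\ell^{1/10}$ and $r+t\leq\ell$. Its restriction to $t\geq-t_1$ is therefore compactly supported in $[-t_1,0)\times\Om$. Testing \eqref{difference} with $\Psi$ gives
\begin{equation}\label{tested}
\int_\Om(V\Psi-P\Psi_t)\big\vert_{t=-t_1}\,\mathrm dx+\iint\tilde q\,\Psi_{tt}=\iint d\,\Box\Psi .
\end{equation}
We estimate the three terms in turn.

At $t=-t_1$, we have $P=\alpha\chi/t_1$, $V=\ell^{-1}\partial_\vartheta P+O(\alpha)$, and $\varrho=1$ on $\Sigma_{-t_1}$. Since $\mathrm dx=r^2\ell\,\mathrm d\vartheta\,\mathrm d\hat x$, an integration by parts in $\vartheta$ shows that the first term equals
\begin{equation}\label{dataterm}
2\alpha\int\chi_0|h'|\,\mathrm d\vartheta\int_{\mathbb S^2}\psi^{5/4}\,\mathrm d\hat x+O(\alpha\ell w^2)\gtrsim\alpha w^2 .
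\end{equation}

Solving the last equation in \eqref{difference}, we can write the second term as $\iint\tilde F\,\Xi$, where
\[\Xi(t,x)=\frac1\tau\int_t^\infty e^{-(t'-t)/\tau}\Psi_{tt}(t',x)\,\mathrm dt' .\]
Only the shell $\mathcal S=\{t\geq-t_1,\ |\vartheta|\leq1\}$ contributes. There $\Psi_{tt}\geq0$, and only $t'-t\leq2\ell$ matters, so $|\Psi_t|/(2\tau)\leq\Xi\leq|\Psi_t|/\tau$. We also have $\tilde F\geq\frac12d^2-\frac12(2\bar p-\gamma)^2$. At each time, the integral of $|\Psi_t|$ over the shell is $O(w^2)$. Proposition~\ref{Prop:Error} and $\gamma\leq\eps$ thus give
\begin{equation}\label{positive}
\iint\tilde q\,\Psi_{tt}\geq\frac1{4\tau}\iint_{\mathcal S}d^2|\Psi_t|-C\eps^2w^2 .
\end{equation}

For the third term, we compute
\[\Box\Psi=-\frac{(2\ell^{-1}h'\varrho'+h\varrho'')\psi}r-\frac{h\varrho\,\Delta_{\mathbb S^2}\psi}{r^3},\qquad |\Psi_t|=\frac{|h'|\psi\varrho}{\ell r}.\]
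On $\mathcal S$, the choice of fourth powers ensures that
\[h\lesssim|h'|\lesssim1,\quad |\varrho'|\lesssim\frac{\varrho^{1/2}}{Lr},\quad |\varrho''|\lesssim\frac{\varrho^{1/2}}{r^2},\quad |\Delta_{\mathbb S^2}\psi|\lesssim\frac{\psi^{1/2}}{w^2}.\]
Hence $|\Box\Psi|^2/|\Psi_t|\lesssim(\ell L^2r^3)^{-1}+\ell w^{-4}r^{-5}$ where $\Psi_t\neq0$, and $\Box\Psi=0$ elsewhere in $\mathcal S$. Using $\mathrm dx\,\mathrm dt=\ell r^2\,\mathrm dr\,\mathrm d\vartheta\,\mathrm d\hat x$ and Young's inequality, we obtain
\begin{equation}\label{young}
\begin{aligned}
\iint d\,\Box\Psi&\leq\frac1{4\tau}\iint_{\mathcal S}d^2|\Psi_t|+Cw^2\int_{r_0}^{2t_1}\Bigl(\frac1{L^2r}+\frac{\ell^2}{w^4r^3}\Bigr)\mathrm dr\\
&\leq\frac1{4\tau}\iint_{\mathcal S}d^2|\Psi_t|+Cw^2\Bigl(\frac1L+\ell^{3/5}\Bigr).
\end{aligned}
\end{equation}

Inserting \eqref{dataterm}--\eqref{young} into \eqref{tested} yields $\alpha\leq C(1/L+\ell^{3/5}+\eps^2)$, with $C$ independent of $K$. After multiplication by $\log(1/\eps)$, this reads
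\[\frac\tau4\leq\frac{10C}K+o(1)\qquad\text{as }\eps\to0^+ .\]
Fixing $K$ large, we reach a contradiction for all small $\eps$. The $L^\infty$ norm is unbounded by Proposition~\ref{Prop:Local}, and finite sums of eigenfunctions are dense in $X_0$.
\end{proof}

Combining the two directions, we arrive at the result announced in \eqref{main}.

\begin{theorem}\label{Thm:Sharp}
Let $\Om$ be a cube or, more generally, a box satisfying \textup{($A_2$)}. Then $\eps_*(0)=0$. Moreover, there is $C\geq1$, depending only on $\Om,\tau,c,k$, such that
\[\frac1{C\eps}\log\frac1\eps\leq T(\eps,0)\leq\frac C\eps\log\frac1\eps,\qquad \frac\delta C\log\frac1\delta\leq\eps_*(\delta)\leq C\delta\log\frac1\delta\]
for all sufficiently small $\eps>0$ and $\delta>0$.
\end{theorem}
\begin{proof}
The statements for $\delta=0$ are contained in Theorems~\ref{Thm:Lower} and~\ref{Thm:Blowup}. For $\delta>0$, take $\eps=a\delta\log(1/\delta)$ with $a>0$ fixed. Then $\eps/\log(1/\eps)=(a+o(1))\delta$ as $\delta\to0^+$. Theorem~\ref{Thm:Lower} gives $T(\eps,\delta)=\infty$ if $a<1/C_1$, and Theorem~\ref{Thm:Blowup} gives $T(\eps,\delta)<\infty$ if $a>1/c_2$.
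\end{proof}

\begin{remark}[The time horizon of the inviscid limit]
The convergence theorem of~\cite{KN} holds on time intervals on which solutions exist uniformly in $\delta$. For data of size $\eps$ in the boxes considered here, the longest such interval has length of order $\eps^{-1}\log(1/\eps)$. In particular, no smallness condition in $X_0$ can make the inviscid limit global in time.
\end{remark}

\begin{remark}[The role of thermal relaxation]
The amplification rate $\lambda=\Lambda\eps/\tau$ comes from the high-frequency limit $1/\tau$ of the first component of $\cM$. The singularity is an unbounded pressure, and it does not rely on a three-wave resonance between cavity modes, which $\widetilde{(A_2)}$ excludes. The relevant resonance is the relation $j\cdot\theta=\omega$ between a mode and a ray. Since the direction $\theta$ varies continuously, this relation can be satisfied in every box.
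\end{remark}

\section*{Discussion and outlook}
We have shown that small-data global existence fails for the inviscid JMGT--Westervelt equation in the cube and in almost every box. We have also determined, up to constants, the shortest lifespan and the amount of diffusivity that restores global existence.

Several questions remain open. The proof uses the flat walls both to unfold the rays and to obtain \eqref{Strichartz}. It does not cover curved domains, where rays may separate exponentially faster than the pulse grows, nor boxes with exact resonances. The dimension enters through the decay $1/|t|$ in \eqref{Ibound}, so one- and two-dimensional cavities need another argument. Finally, the gradient nonlinearity of the JMGT--Kuznetsov equation does not vanish on the walls, and its treatment would require different function spaces.

\begin{thebibliography}{99}
\bibitem{BL} M.~Bongarti and I.~Lasiecka, \emph{Boundary feedback stabilization of a critical nonlinear JMGT equation with Neumann-undissipated part of the boundary}, Discrete Contin. Dyn. Syst. Ser. S, 15 (2022).
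\bibitem{CR} R.~Carles and J.~Rauch, \emph{Focusing of spherical nonlinear pulses in $\R^{1+3}$}, Proc. Amer. Math. Soc., 130 (2002).
\bibitem{CLPQ} W.~Chen, Y.~Liu, A.~Palmieri, and X.~Qin, \emph{The influence of viscous dissipations on the nonlinear acoustic wave equation with second sound}, arXiv:2211.00944.
\bibitem{Grenier} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math., 53 (2000).
\bibitem{GS} Y.~Guo and W.~A. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math., 48 (1995).
\bibitem{ISW} M.~Ikeda, M.~Sobajima, and K.~Wakasa, \emph{Test function method for blow-up phenomena of semilinear wave equations and their weakly coupled systems}, arXiv:1807.03937.
\bibitem{John} F.~John, \emph{Blow-up for quasi-linear wave equations in three space dimensions}, Comm. Pure Appl. Math., 34 (1981).
\bibitem{JMR} J.-L. Joly, G.~M\'etivier, and J.~Rauch, \emph{Focusing at a point and absorption of nonlinear oscillations}, Trans. Amer. Math. Soc., 347 (1995).
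\bibitem{Jordan} P.~M. Jordan, \emph{Second-sound phenomena in inviscid, thermally relaxing gases}, Discrete Contin. Dyn. Syst. Ser. B, 19 (2014).
\bibitem{Ksurvey} B.~Kaltenbacher, \emph{On the Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics}, arXiv:2604.06340.
\bibitem{KLM} B.~Kaltenbacher, I.~Lasiecka, and R.~Marchand, \emph{Wellposedness and exponential decay rates for the Moore--Gibson--Thompson equation arising in high intensity ultrasound}, Control Cybernet., 40 (2011).
\bibitem{KLP} B.~Kaltenbacher, I.~Lasiecka, and M.~K. Pospieszalska, \emph{Well-posedness and exponential decay of the energy in the nonlinear Jordan--Moore--Gibson--Thompson equation arising in high intensity ultrasound}, Math. Models Methods Appl. Sci., 22 (2012).
\bibitem{KN} B.~Kaltenbacher and V.~Nikoli\'c, \emph{The inviscid limit of third-order linear and nonlinear acoustic equations}, SIAM J. Appl. Math., 81 (2021); arXiv:2101.05488.
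\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math., 120 (1998).
\bibitem{Kleinhenz} P.~Kleinhenz, \emph{Sharp conditions for exponential and non-exponential uniform stabilization of the time-dependent damped wave equation}, arXiv:2309.15005.
\bibitem{Lebeau} G.~Lebeau, \emph{\'Equation des ondes amorties}, in Algebraic and Geometric Methods in Mathematical Physics, Kluwer, 1996.
\bibitem{LLTT} J.~Le Rousseau, G.~Lebeau, P.~Terpolilli, and E.~Tr\'elat, \emph{Geometric control condition for the wave equation with a time-dependent observation domain}, Anal. PDE, 10 (2017).
\bibitem{MP} E.~Mitidieri and S.~I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math., 234 (2001).
\bibitem{NW} V.~Nikoli\'c and M.~Winkler, \emph{$L^\infty$ blow-up in the Jordan--Moore--Gibson--Thompson equation}, Nonlinear Anal. (2024); arXiv:2402.01595.
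\bibitem{RS} R.~Racke and B.~Said-Houari, \emph{Global well-posedness of the Cauchy problem for the 3D Jordan--Moore--Gibson--Thompson equation}, Commun. Contemp. Math., 23 (2021).
\bibitem{Shatah} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math., 38 (1985).
\bibitem{Taylor} M.~E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.
\end{thebibliography}
\end{document}
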